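\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\PAut}{{\rm PAut}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Top}{{\rm top}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\title{The complexity of recognizing abelian Cayley graphs and group codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cayley graphs over cyclic groups, and over a few other abelian groups, can be recognized in polynomial time. We show that, under the exponential time hypothesis, this does not extend to all abelian groups. For no $\varepsilon>0$ can one decide in time $n^{(\log n)^{1-\varepsilon}}$ whether a graph on $n$ vertices is a Cayley graph over an elementary abelian $2$-group, or over some abelian group.

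For the corresponding questions on linear codes we prove NP-completeness. It is NP-hard to distinguish the binary codes which are ideals in the group algebra of an elementary abelian $2$-group from those which are not left ideals in any group algebra.
\end{abstract}

\maketitle

Throughout, $\F$ is the field with two elements, groups are finite, and graphs are finite, simple and undirected. A permutation group is \emph{regular} if it is transitive and only the identity has fixed points. For a linear code $C\subseteq\F^\Omega$, we write $\PAut(C)$ for the group of permutations of $\Omega$ which preserve $C$.

We call $C$ a \emph{left $G$-code} if some bijection $\Omega\to G$ turns it into a left ideal of $\F G$, and a \emph{$G$-code} if the ideal can be taken two-sided. When $G$ is not specified we speak of (left) \emph{group codes}. Bernal, del R\'{\i}o and Sim\'on \cite[Theorem~1.2]{BRS} proved that $C$ is a left $G$-code exactly when $\PAut(C)$ has a regular subgroup $H\cong G$. It is a $G$-code exactly when $H$ can be chosen so that its centralizer in the symmetric group, which is again regular, also lies in $\PAut(C)$.

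Graphs behave in the same way. A graph is a Cayley graph over $G$ exactly when it has a regular group of automorphisms isomorphic to $G$ \cite{Sab}. A Cayley graph is \emph{central} if its connection set is closed under conjugation. In that case the left and right translations are two transitive groups of automorphisms which commute elementwise. Every Cayley graph over an abelian group is central.

These criteria do not say how to find the regular subgroup. Evdokimov and Ponomarenko \cite{EP} recognized Cayley graphs over cyclic groups in polynomial time. Nedela and Ponomarenko \cite{NP} raised the question of extending this to other abelian groups, and did so for those of order $4p$. Ryabov \cite{R} treated $C_p\times C_{p^k}$ for $p\in\{2,3\}$. The task is also easy when the edges come labelled by generators \cite{BFG}. Recently Fokam Souop and Bitjoka \cite{FB} proved NP-hardness for a problem of completing a graph to an abelian Cayley graph, whose case with no changes allowed is the recognition problem. We have found no earlier hardness result for the recognition of abelian Cayley graphs itself, or of group codes.

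Our purpose is to prove that both problems are hard. For graphs we assume the exponential time hypothesis (ETH), in the form given by \cite{IPZ}: the satisfiability of $3$-CNF formulas with $s$ clauses cannot be decided in time $2^{o(s)}$. We obtain the lower bound $n^{(\log n)^{1-\varepsilon}}$ for abelian and for central Cayley graphs, and already for the given group $C_2^k$ (Corollary~\ref{GraphCor}). For codes we show that recognizing left group codes, group codes and abelian group codes is NP-complete (Corollary~\ref{CodeCor}). Along the way we show that it is NP-complete to decide whether a transitive permutation group has a regular subgroup. The older hardness results in this direction concern single fixed-point-free elements \cite{L,CW}.

We take from \cite{BRS} the description of a two-sided structure as a pair of commuting regular groups. We choose one element from each group, and arrange that their commutation is a system of quadratic equations encoding a given formula. Three other borrowed ideas are used. Rank one matrices linearize quadratic equations, as in the study of MinRank \cite{BFS}. Progression-free sets place many independent products inside one matrix product, as in the construction of Ruzsa and Szemer\'edi \cite{RS}. Commutative nilpotent rings give abelian regular groups of affine maps \cite{CDS}.

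\section{From formulas to matrices}

This section translates satisfiability into two problems on matrices, one for codes and one for graphs. We fix a $3$-CNF formula $\Phi$ with $s$ clauses.

\begin{lemma}\label{Gates}
One can construct in polynomial time a consistent system of linear equations over $\F$ in unknowns $\alpha_j,\beta_j,\gamma_j$ $(1\le j\le 2s)$ with the following properties.
\begin{enumerate}
\item Every equation has one or two unknowns, and every unknown occurs in at most two equations with two unknowns.
\item $\Phi$ is satisfiable if and only if some solution has $\gamma_j=\alpha_j\beta_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_{2i-1}$, $\beta_{2i-1}$ and $\beta_{2i}$ stand for the negations of the three literals of the $i$-th clause. Impose $\gamma_{2i-1}+\alpha_{2i}=0$ and $\gamma_{2i}=0$. Link any two consecutive occurrences of a variable by requiring the sum of their unknowns to be $0$ if the signs agree and $1$ otherwise. This system is consistent and satisfies (1). When $\gamma_j=\alpha_j\beta_j$ for all $j$, the equations of the $i$-th clause say that its three literals are not all false.
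\end{proof}

\begin{proposition}\label{RankOne}
For every $\ell>2s$ one can construct, in time polynomial in $\ell$, a non-empty affine space $\mathcal M$ of $\ell\times\ell$ matrices over $\F$ which contains a matrix of rank at most one if and only if $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
Number the rows and columns of a matrix $Z$ from $0$. Define $\mathcal M$ by $Z_{00}=1$ and the equations of Lemma~\ref{Gates}, with $\alpha_j=Z_{j0}$, $\beta_j=Z_{0j}$ and $\gamma_j=Z_{jj}$. A matrix with $Z_{00}=1$ has rank one exactly when $Z_{ij}=Z_{i0}Z_{0j}$ for all $i,j$. The claim follows.
\end{proof}

For graphs we need matrices whose size is only about $\sqrt s$.

\begin{proposition}\label{Orth}
One can construct, in time $2^{s^{1/2+o(1)}}$, an integer $d\le s^{1/2+o(1)}$ and a consistent system of linear equations in two $d\times d$ matrices $A,B$ over $\F$ with the following properties.
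\begin{enumerate}
\item Every equation has the form $y^TAg=c$ or $y^TBg=c$, with $y,g\in\F^d$, $g\neq0$ and $c\in\F$.
\item $\Phi$ is satisfiable if and only if some solution has $B^TA=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Behrend's theorem \cite{B}, $\{1,\dots,h\}$ has a subset $S$ of size $h^{1-o(1)}$ with no non-trivial arithmetic progression of three terms. Exhaustive search gives $h\le s^{1/2+o(1)}$ and such a set with $h|S|\ge2s$. Put $m=3h$ and $d=10m$.

Consider $m\times m$ matrices $X$ and $Y$ supported, respectively, on the positions $(i,i+\sigma)$ and $(i+\sigma,i+2\sigma)$, with $1\le i\le h$ and $\sigma\in S$. A non-zero term $X_{i,i+\sigma'}Y_{i+\sigma',i+2\sigma}$ requires $\sigma'\in S$ and $2\sigma-\sigma'\in S$, hence $\sigma'=\sigma$. Therefore
$$(XY)_{i,i+2\sigma}=X_{i,i+\sigma}Y_{i+\sigma,i+2\sigma}.$$
Assign distinct pairs $(i,\sigma)$ to the indices $j\le2s$. Identify $\alpha_j,\beta_j,\gamma_j$ with $X_{i,i+\sigma}$, $Y_{i+\sigma,i+2\sigma}$ and the entry $Z_{i,i+2\sigma}$ of a third matrix $Z$. Distinct unknowns receive distinct entries.

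By prescribing single entries, we require $X$ and $Y$ to have the stated supports and
$$A=\begin{pmatrix}Y&I&0\\ Z&X&0\\ R_1&R_2&0\end{pmatrix},\qquad
B^T=\begin{pmatrix}X'&I&0\\0&0&0\end{pmatrix}.$$
Here $X'$ and $Z$ are arbitrary $m\times m$ matrices and $R_1,R_2$ are arbitrary $8m\times m$ matrices. Then $B^TA=0$ if and only if $X'=X$ and $Z=XY$.

It remains to impose the equations of Lemma~\ref{Gates}, which involve only entries of $A$. An equation within one column already has the required form. Each column meets at most $4m$ of the other equations. So we can greedily give each of these equations one of the last $8m$ rows, in such a way that equations meeting a common column get different rows. If $A_{ij}+A_{i'j'}=c$ gets the row $r$, replace it by
$$A_{ij}+A_{rj}=0,\qquad A_{i'j'}+A_{rj'}=0,\qquad A_{rj}+A_{rj'}=c.$$
These have the required form. No entry of $R_1$ or $R_2$ serves two of the original equations, so no further condition on $X,Y,Z$ is introduced.
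\end{proof}

\section{Abelian Cayley graphs}

Here we turn the system of Proposition~\ref{Orth} into a complete graph with coloured edges, and then remove the colours.

Let $E$ be the space of dimension $6d+4$ formed by the vectors
$$e=(\xi,\eta,x,z;\ u,v;\ \xi^*,\eta^*,x^*,z^*),$$
where $\xi,\eta,\xi^*,\eta^*\in\F$ and the other components lie in $\F^d$. We write $\xi(e)$, $u(e)$, etc.\ for the components of $e$, and put $p(e)=(\xi,\eta,x,z)$. Let $E_1=\ker p$, and let $E_2\subseteq E_1$ be the subspace where $u$ and $v$ also vanish. Consider the quadratic form
$$Q(e)=\xi\xi^*+\eta\eta^*+x\cdot x^*+z\cdot z^*+u\cdot v$$
and its polar form $\GEN{e,f}=Q(e+f)+Q(e)+Q(f)$. The polar form is non-degenerate and $\GEN{E_1,E_2}=0$.

Let $\mathcal X$ be the complete graph on $E$ in which the colour of an edge $\{e,e+\delta\}$ is the list of the following data:
\begin{enumerate}
\item[(a)] $Q(\delta)$ and $p(\delta)$;
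\item[(b)] if $p(\delta)=0$: the vectors $u(\delta)$ and $v(\delta)$;
\item[(c)] if $p(\delta)=(0,0,g,0)$ with $g\ne0$: the vector $v(\delta)$ and, for each equation $y^TAg=c$ with this $g$, the value $y\cdot u(\delta)+c\,\xi(e)$;
\item[(d)] if $p(\delta)=(0,0,0,g)$ with $g\neq0$: for each equation $y^TBg=c$ with this $g$, the value $y\cdot v(\delta)+c\,\eta(e)$;
\item[(e)] if $p(\delta)=(0,1,0,0)$: the vector $u(\delta)$.
\end{enumerate}
In (c) and (d) the two ends of the edge have the same $\xi$ and $\eta$, so the colour is well defined. Automorphisms of $\mathcal X$ are required to preserve every colour.

For $g\in\F^d$, let $g_x$ and $g_z$ be the vectors of $E$ whose only component is $x=g$ and $z=g$, respectively. Let $e_\xi$ and $e_\eta$ be the basis vectors of the first two coordinates.

\begin{lemma}\label{Auts}
Every $r\in\Aut(\mathcal X)$ has the form $r(e)=r(0)+e+N_re$, for a linear map $N_r$ with $N_rE\subseteq E_1$ and $N_rE_1\subseteq E_2$. Moreover:
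\begin{enumerate}
\item $\GEN{N_rf,e}=\GEN{f,N_re}$ for $f\in E_1$ and $e\in E$;
\item $v(N_rg_x)=0$ for all $g$, and $u(N_re_\eta)=0$;
\item the matrices defined by $A_rg=u(N_rg_x)$ and $B_rg=v(N_rg_z)$ satisfy $y^TA_rg=c\,\xi(r(0))$ for every equation $y^TAg=c$, and $y^TB_rg=c\,\eta(r(0))$ for every equation $y^TBg=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L(e)=r(e)+r(0)$. By (a), the bijection $L$ preserves $Q(e)$ and $Q(e+f)$, hence also $\GEN{e,f}$. So $L(e+f)+L(e)+L(f)$ is orthogonal to all of $E$, and $L$ is linear. Write $L=1+N_r$. The two inclusions follow from (a) and (b). They give $\GEN{N_rf,N_re}=0$ for $f\in E_1$, so expanding $\GEN{Lf,Le}=\GEN{f,e}$ yields (1). For (2) and (3), compare the colours of the edges $\{0,g_x\}$, $\{0,g_z\}$ and $\{0,e_\eta\}$ with those of their images.
\end{proof}

\begin{proposition}\label{Coloured}
The group $\Aut(\mathcal X)$ is transitive, and the following are equivalent:
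\begin{enumerate}
\item the system of Proposition~\ref{Orth} has a solution with $B^TA=0$;
\item $\Aut(\mathcal X)$ has an elementary abelian regular subgroup;
\item $\Aut(\mathcal X)$ has two transitive subgroups which commute elementwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A,B$ be any matrices with $B^TA=0$. Define
$$\varphi(e_1,e_2,e_3)=\sum_{(i,j,k)}\Big(\xi(e_i)\,v(e_j)^TA\,x(e_k)+\eta(e_i)\,u(e_j)^TB\,z(e_k)\Big),$$
where $(i,j,k)$ runs over the six orderings of $1,2,3$. This trilinear form is symmetric, and it vanishes when two arguments are equal. Define a product on $E$ by $\GEN{ab,e}=\varphi(a,b,e)$. Then $ab=ba$ and $aa=0$. Since $\varphi$ does not involve the starred coordinates, $p(ab)=0$. Furthermore
\begin{equation}\label{Product}
\begin{aligned}
u(ab)&=A\big(\xi(a)x(b)+\xi(b)x(a)\big),\\
v(ab)&=B\big(\eta(a)z(b)+\eta(b)z(a)\big).
\end{aligned}
\end{equation}
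As $B^TA=0$, the form $Q$ vanishes on the span of all products. Hence $\GEN{a(be),f}=\GEN{af,be}=0$ for all $f$, so every product of three elements is zero. The maps
$$\rho_a(e)=a+e+ae\qquad(a\in E)$$
therefore satisfy $\rho_a\rho_b=\rho_{a+b+ab}$, $\rho_a^2=1$ and $\rho_a(0)=a$. They form an elementary abelian regular group.

The map $\rho_a$ sends a difference $\delta$ to $\delta+a\delta$, and
$$Q(\delta+a\delta)=Q(\delta)+\varphi(a,\delta,\delta)+Q(a\delta)=Q(\delta).$$
Together with (\ref{Product}), this shows that $\rho_a$ preserves (a), (b), (e) and the vector in (c). It changes the values in (c) by $\xi(a)(y^TAg+c)$, and those in (d) by $\eta(a)(y^TBg+c)$. If $(A,B)$ solves the system, every $\rho_a$ is thus an automorphism. So (1) implies (2).

In any case the linear system has some solution $(A,B)$. Apply the construction to $(A,0)$ and to $(0,B)$. The first pair gives automorphisms $\rho_a$ for all $a$ with $\eta(a)=0$. The second gives an automorphism $\rho_{e_\eta}$, which interchanges the sets $\eta=0$ and $\eta=1$. Hence $\Aut(\mathcal X)$ is transitive.

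Clearly (2) implies (3). Assume (3), and let $H$ and $H'$ be the two subgroups. Choose $r\in H$ and $r'\in H'$ with $r(0)=e_\xi$ and $r'(0)=e_\eta$. By Lemma~\ref{Auts}(3), the pair $(A_r,B_{r'})$ solves the linear system.

Let $g,g'\in\F^d$ and choose $h\in H$ with $h(0)=g_x$. From $r'h(0)=hr'(0)$ we get $N_{r'}g_x=N_he_\eta$. By Lemma~\ref{Auts}(2), both the $u$ and the $v$ component of this vector vanish, so it lies in $E_2$. Since $r$ and $r'$ commute, so do $N_r$ and $N_{r'}$. Lemma~\ref{Auts} now gives
\begin{align*}
(A_rg)\cdot(B_{r'}g')&=\GEN{N_rg_x,N_{r'}g'_z}=\GEN{N_{r'}N_rg_x,g'_z}\\
&=\GEN{N_rN_{r'}g_x,g'_z}=\GEN{N_{r'}g_x,N_rg'_z}=0,
\end{align*}
because $\GEN{E_2,E_1}=0$. Thus $B_{r'}^TA_r=0$, which is (1).
\end{proof}

\begin{theorem}\label{GraphThm}
From a $3$-CNF formula $\Phi$ with $s$ clauses one can construct, in time $2^{s^{1/2+o(1)}}$, a vertex-transitive graph $Y$ such that:
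\begin{enumerate}
\item if $\Phi$ is satisfiable, then $Y$ is a Cayley graph over an elementary abelian $2$-group;
\item otherwise $Y$ is not a central Cayley graph over any group.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q=|E|$ and number the colours of $\mathcal X$ by integers from $1$ to $q^2$. Let $T$ be an elementary abelian group of order $4q^3$. For each colour $i$ choose $D_i\subseteq T$ with $|D_i|=i$. The vertex set of $Y$ is $E\times T$, and each fibre $\{e\}\times T$ is a clique. For $e\ne e'$, join $(e,\theta)$ to $(e',\theta')$ when $\theta+\theta'\in D_i$, where $i$ is the colour of $\{e,e'\}$. The construction takes time $2^{O(d)}$.

The group $\Aut(\mathcal X)\times T$ acts on $Y$. By Propositions~\ref{Orth} and~\ref{Coloured}, this proves vertex-transitivity and (1).

Every vertex has fewer than $q^3$ neighbours outside its fibre. So two vertices in different fibres have fewer than $2q^3$ common neighbours, whereas two in the same fibre have at least $4q^3-2$. Hence $\Aut(Y)$ permutes the fibres. There are $i|T|$ edges between two fibres whose colour is $i$, so the induced permutations of $E$ belong to $\Aut(\mathcal X)$. If $Y$ is a central Cayley graph, its left and right translations therefore induce two commuting transitive subgroups of $\Aut(\mathcal X)$. Then $\Phi$ is satisfiable, by the same two propositions.
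\end{proof}

\begin{corollary}\label{GraphCor}
Assume ETH and let $0<\varepsilon<1$. None of the following properties of a vertex-transitive graph on $n=2^k$ vertices can be decided in time $n^{O((\log n)^{1-\varepsilon})}$:
\begin{enumerate}
\item being a Cayley graph over $C_2^k$;
\item being a Cayley graph over some abelian group;
\item being a central Cayley graph over some group.
\end{enumerate}
\end{corollary}

\begin{proof}
The graph $Y$ has each of the three properties exactly when $\Phi$ is satisfiable, and $\log n\le s^{1/2+o(1)}$. Such an algorithm would decide $\Phi$ in time $2^{s^{1-\varepsilon/2+o(1)}}=2^{o(s)}$.
\end{proof}

\section{Regular subgroups of $2$-groups}

For codes we can use permutation groups which are not determined by their orbits on pairs, and this allows a reduction of polynomial size. We construct the group here and the code in the next section.

Let $d\ge3$ be the least integer with $2^d>2s$, or $d=3$ if that integer is smaller. Put $\ell=\binom{2d}{d}>2s$. Let $P=\F^{2d+1}\times\F^{2d+1}$, with coordinates $(\xi,x;\eta,y)$, where $\xi,\eta\in\F$ and $x,y\in\F^{2d}$. We identify the functions $P\to\F$ with multilinear polynomials. For $\tau\in P$ put
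$$f^\tau(p)=f(p+\tau),\qquad \partial_\tau f=f+f^\tau,$$
and let $\tau_\xi$ and $\tau_\eta$ be the corresponding coordinates of $\tau$. If $\tau$ is a basis vector, $\partial_\tau$ is a formal partial derivative.

Let $W$ be the span of the monomials $x^Iy^J$ with $|I|,|J|\le d$. For $f\in W$, let $\Top(f)$ be the $\ell\times\ell$ matrix of the coefficients with $|I|=|J|=d$, and let $W_0$ be the kernel of $\Top$. Translations preserve $W$ and do not change $\Top(f)$. Take $\mathcal M$ from Proposition~\ref{RankOne} and write $\Top^{-1}(\mathcal M)=t+N$, for a subspace $N$ with $W_0\subseteq N\subseteq W$. Then:
\begin{equation}\label{Key}
\begin{gathered}
\Phi\text{ is satisfiable if and only if }\alpha\beta\in t+N\\
\text{for some polynomials $\alpha(x)$ and $\beta(y)$ of degree at most $d$.}
\end{gathered}
\end{equation}

Let $A$ and $B$ now denote the spaces of polynomials of degree at most $d$ in $(\xi,x)$ and in $(\eta,y)$, respectively. Put
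$$\Lambda=W\oplus\xi N\oplus\eta N\oplus\xi\eta N.$$
These three spaces and the cosets $\xi t+\Lambda$ and $\eta t+\Lambda$ are invariant under translations. Also $AB\subseteq\Lambda$, because $W_0\subseteq N$.

Let $\Omega=P\times\F^2$, a set of size $O(s^4)$. Let $\Gamma$ consist of the permutations
$$[\tau;a,b,c]:\ (p,u,w)\mapsto\big(p+\tau,\ u+a(p),\ w+b(p)u+c(p)\big)$$
with $\tau\in P$, $a\in A$, $b\in B$ and $c\in\tau_\eta\,\xi t+\Lambda$. Composing from right to left, we have
\begin{equation}\label{Law}
[\tau';a',b',c']\,[\tau;a,b,c]=[\tau+\tau';\ a+a'^{\tau},\ b+b'^{\tau},\ c+c'^{\tau}+b'^{\tau}a].
\end{equation}
Hence $\Gamma$ is a transitive $2$-group.

\begin{proposition}\label{Regular}
If $\Phi$ is satisfiable, then $\Gamma$ has an elementary abelian regular subgroup. Otherwise $\Gamma$ has no regular subgroup.
\end{proposition}

\begin{proof}
Suppose that $\alpha,\beta$ are as in (\ref{Key}). Put $f=\xi\alpha$ and $g=\eta\beta$, and let $S$ be the permutation $(p,u,w)\mapsto(p,u+f(p),w+g(p)u)$. If $\rho$ is the translation of the vector space $\Omega$ by $(\tau,i,j)$, then
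$$S\rho S^{-1}=[\tau;\ \partial_\tau f+i,\ \partial_\tau g,\ f\,\partial_\tau g+ig^\tau+j].$$
Derivatives lower the degree, so $\partial_\tau f\in A$ and $\partial_\tau g\in B$. Moreover $g^\tau\in\Lambda$, and
$$f\,\partial_\tau g=\tau_\eta\,\xi\alpha\beta+\xi(\eta+\tau_\eta)\,\alpha\,\partial_\tau\beta\ \in\ \tau_\eta\,\xi t+\Lambda,$$
since $\alpha\,\partial_\tau\beta\in W_0$. So $\Gamma$ contains a conjugate of the group of all translations of $\Omega$.

Conversely, let $R$ be a regular subgroup of $\Gamma$, and let $K$ be the set of its elements with $\tau=0$. Then $|K|=4$ and $R/K\cong P$. We first prove that every $\kappa=[0;a_\kappa,b_\kappa,c_\kappa]\in K$ satisfies
\begin{equation}\label{Low}
\deg a_\kappa\le1,\qquad \deg b_\kappa\le 1,\qquad c_\kappa|_{\xi=\eta=0}\in W_0 .
\end{equation}

Since $R$ is a $2$-group and $|K|=4$, the element $\kappa$ has at most two conjugates in $R$. For $r=[\tau;a,b,c]\in R$, formula (\ref{Law}) gives
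$$r^{-1}\kappa r=[0;\ a_\kappa^\tau,\ b_\kappa^\tau,\ c_\kappa^\tau+b_\kappa^\tau a+b\,a_\kappa^\tau].$$
If an element of an $\F P$-module has at most two translates, its first derivatives are invariant and its second derivatives vanish. As every $\tau$ occurs in $R$, it follows that $a_\kappa$ and $b_\kappa$ have degree at most one.

Let $L$ be the span of the monomials having degree at most one in $(\xi,x)$, or degree at most one in $(\eta,y)$. It is invariant under translations and contains $b_\kappa^\tau a+b\,a_\kappa^\tau$. So $c_\kappa$ has at most two translates modulo $L$, and its second derivatives lie in $L$. Suppose that $c_\kappa$ contained a monomial $x^Iy^J$ with $|I|=|J|=d$. Differentiating with respect to one variable from $I$ and one from $J$ would give a monomial outside $L$, because $d\ge3$. This proves (\ref{Low}).

Let $\sigma$ and $\sigma'$ be the basis vectors of $P$ for the coordinates $\xi$ and $\eta$. Choose $r=[\sigma;a,b,c]$ and $r'=[\sigma';a',b',c']$ in $R$. For every $\tau\in P$, take $h\in R$ with first entry $\tau$. Then $hr'=r'h\kappa$ for some $\kappa\in K$. The elements of $A$ do not depend on $\eta$, so the second entries in this equality give $\partial_\tau a'=a_\kappa$. By (\ref{Low}), $\deg a'\le2<d$.

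Finally, $r'r=rr'\kappa$ for some $\kappa\in K$. Since $b'^{\sigma}=b'$, the last entries give
$$\partial_{\sigma'}c+\partial_\sigma c'+ab'=c_\kappa+a'b^{\sigma'}+a_\kappa(b'+b^{\sigma'}).$$
Set $\xi=\eta=0$. The right side then lies in $W_0$, by (\ref{Low}) and the bound on $\deg a'$. On the left, $c\in\Lambda$ and $c'\in\xi t+\Lambda$, so the first term lies in $N$ and the second in $t+N$. Hence $a|_{\xi=0}\cdot b'|_{\eta=0}\in t+N$, and $\Phi$ is satisfiable by (\ref{Key}).
\end{proof}

\begin{corollary}
It is NP-complete to decide whether a transitive permutation $2$-group, given by generators, has a regular subgroup. The same holds for abelian regular subgroups.
\end{corollary}

\begin{proof}
Generators of $\Gamma$ are obtained from bases of $P$, $A$, $B$ and $\Lambda$, so Proposition~\ref{Regular} gives hardness. The list of elements of a regular subgroup is a certificate, because membership in a permutation group can be tested in polynomial time.
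\end{proof}

\section{Group codes}

We now pass from $\Gamma$ to a code. First we describe $\Gamma$ by eight codes, and then we merge these into one.

\begin{lemma}\label{Eight}
One can construct in polynomial time codes $C_1,\dots,C_8\subseteq\F^\Omega$, each properly containing the constant functions, such that $\Gamma=\bigcap_i\PAut(C_i)$.
\end{lemma}

\begin{proof}
Write $P=V\oplus V$ with $V=\F^{2d+1}$, and let $J$ be a nilpotent Jordan block of size $2d+1$. Consider the subspaces $V\oplus0$ and $0\oplus V$, and the graphs of the maps $I$, $J$ and $J^T$. Let $C_1,\dots,C_5$ consist of the functions of $p$ which are constant on the cosets of these five subspaces, respectively. Viewing $u$ and $w$ as functions on $\Omega$, and using angle brackets for linear span, put
\begin{gather*}
C_6=A+\GEN{u},\qquad C_7=\Lambda+Bu+\GEN{w,\ \xi t},\\
C_8=\Lambda+Bu+\GEN{w+\xi\eta t,\ \eta t}.
\end{gather*}
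We have
\begin{equation}\label{Twist}
\partial_\tau(\xi\eta t)\equiv\tau_\eta\,\xi t+\tau_\xi\,\eta t\pmod\Lambda .
\end{equation}
Together with $AB\subseteq\Lambda$ and invariance under translations, this shows that $\Gamma$ preserves all eight codes.

Suppose that a permutation $g$ preserves them. It permutes the words of minimum weight of $C_1,\dots,C_5$. So it induces a permutation $\pi$ of $P$ which permutes the cosets of each of the five subspaces.

We claim that $\pi$ is a translation, and to prove it we may assume $\pi(0)=0$. The first three subspaces give $\pi(v,v')=(\pi_1v,\pi_2v')$ and $\pi_1v+\pi_2v'=\pi_3(v+v')$, for maps $\pi_i$ fixing $0$. Hence $\pi_1=\pi_2=\pi_3$, and this map is linear. The last two subspaces show that it commutes with $J$ and $J^T$, so it is the identity.

Thus $g$ induces the translation by some $\tau$, and it maps each fibre $\{p\}\times\F^2$ bijectively onto a fibre. The codes $C_6$ and $C_7$ then force
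$$u\circ g=u+a,\qquad w\circ g=w+bu+c,$$
with $a\in A$, $b\in B$ and $c\in\Lambda+\GEN{\xi t}$. From $(w+\xi\eta t)\circ g\in C_8$ and (\ref{Twist}) we get $c+\tau_\eta\,\xi t\in\Lambda+\GEN{\eta t}$. The intersection of $\Lambda+\GEN{\xi t}$ and $\Lambda+\GEN{\eta t}$ is $\Lambda$. Therefore $c\in\tau_\eta\,\xi t+\Lambda$ and $g\in\Gamma$.
\end{proof}

\begin{lemma}\label{Merge}
Let $\Gamma$ be the intersection of the permutation automorphism groups of a bounded number of codes in $\F^\Omega$, each properly containing the constants. One can construct in polynomial time an elementary abelian $2$-group $T$ and a code $D\subseteq\F^{\Omega\times T}$ such that:
\begin{enumerate}
\item $\Gamma\times T\subseteq\PAut(D)$;
\item if $\PAut(D)$ has a regular subgroup, then so does $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the codes with repetitions as $C_1,\dots,C_r$, with $r\ge2$ bounded, so that different codes occur different numbers of times. Let $n=|\Omega|$, and let $m\ge4$ be a power of $2$ with $n<m\le4n$. Put $T=U^r$, where $U$ is elementary abelian of order $m$. Let $D$ consist of the functions
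$$(\omega,\theta)\mapsto f(\theta)+\sum_{i=1}^rc_{i,\theta_i}(\omega),$$
where $f:T\to\F$ is arbitrary and $c_{i,a}\in C_i$ for all $a\in U$. Statement (1) is clear.

Call $\Omega\times\{\theta\}$ the \emph{column} $\theta$, and call the sets $\{\theta:\theta_i=a\}$ \emph{hyperplanes}. For a word of $D$, let $\Sigma\subseteq T$ be the set of columns on which it is not constant. We claim that if $\Sigma$ is non-empty, then $|\Sigma|\ge|T|/m$. Moreover, in case of equality $\Sigma$ is a hyperplane $\{\theta_i=a\}$, and the word restricts to an element of $C_i$ on each of its columns.

Indeed, $\Sigma$ is the support of $\sum_i\phi_i(\theta_i)$, where $\phi_i(a)$ is the class of $c_{i,a}$ modulo the constants. If every $\phi_i$ is constant, then $\Sigma$ is empty or equal to $T$. Otherwise, let $\phi_i$ be non-constant. Every line obtained by varying $\theta_i$ alone meets $\Sigma$, and this gives the bound. If equality holds, every such line meets $\Sigma$ exactly once. Then $\phi_i$ takes one value $m-1\ge3$ times and another value at a single point $a$. On every line the point of $\Sigma$ is $\theta_i=a$, and the value there is the difference of the two values of $\phi_i$. This proves the claim.

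Since $|T|/m\ge m>n$, the non-zero words of minimum weight in $D$ are the indicator functions of the columns. So $\PAut(D)$ permutes the columns. Every hyperplane occurs as some $\Sigma$, and by the claim $\PAut(D)$ permutes the hyperplanes too.

Let $g\in\PAut(D)$ map the column $0$ to itself, inducing the permutation $\gamma$ of $\Omega$. Then $g$ permutes the hyperplanes $H_i=\{\theta_i=0\}$. The words with $\Sigma\subseteq H_i$ restrict on the column $0$ to exactly the code $C_i$. Hence $\gamma$ permutes the list $C_1,\dots,C_r$. By the choice of the multiplicities it preserves each $C_i$, so $\gamma\in\Gamma$.

In a regular subgroup of $\PAut(D)$, the stabilizer of the column $0$ is regular on that column. It therefore induces a regular subgroup of $\Gamma$.
\end{proof}

\begin{theorem}\label{CodeThm}
From a $3$-CNF formula $\Phi$ one can construct in polynomial time a binary linear code $D$, with $\PAut(D)$ transitive, such that:
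\begin{enumerate}
\item if $\Phi$ is satisfiable, then $D$ is a $G$-code for an elementary abelian $2$-group $G$;
\item otherwise $D$ is not a left $G$-code for any group $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{Merge} to the codes of Lemma~\ref{Eight}. The group $\Gamma\times T$ is transitive. If $\Phi$ is satisfiable, Proposition~\ref{Regular} gives an elementary abelian regular subgroup $R$ of $\Gamma$, and $R\times T$ is a regular subgroup of $\PAut(D)$. Otherwise $\PAut(D)$ has no regular subgroup. Both statements now follow from \cite[Theorem~1.2]{BRS}, since left ideals of a commutative algebra are two-sided.
\end{proof}

\begin{corollary}\label{CodeCor}
For a binary linear code given by a generator matrix, each of the following properties is NP-complete: being a left group code, being a group code, and being a $G$-code for some abelian group $G$.
\end{corollary}

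\begin{proof}
Hardness is Theorem~\ref{CodeThm}. A multiplication table on the set of coordinates is a certificate. The group axioms, commutativity and the ideal property can all be checked in polynomial time.
\end{proof}

\begin{remarks}{\rm\
\begin{enumerate}
\item Extension of scalars does not change $\PAut(D)$, so Corollary~\ref{CodeCor} holds over every fixed finite field of characteristic $2$. We have not treated odd characteristic.
\item Problem CRG of \cite{NP} asks for all inequivalent Cayley representations of a graph over a given group. Under ETH it cannot be solved for the groups $C_2^k$ in time polynomial in the input and the output together. Such an algorithm would stop in polynomial time whenever the output is empty, contradicting Corollary~\ref{GraphCor}.
\item The reduction in Theorem~\ref{GraphThm} is subexponential but not polynomial. We do not prove that recognizing abelian Cayley graphs is NP-hard, and our bound leaves room for a quasipolynomial algorithm.
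\end{enumerate}
}\end{remarks}

\end{document}
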